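\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\f}[1][p]{\mathbb{F}_{#1}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The functional equation and the Cohen--Macaulay property]{The Benson--Carlson Functional Equation Does Not Imply the Cohen--Macaulay Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the mod-$p$ cohomology ring of a finite group is Cohen--Macaulay, then its
Poincar\'e series satisfies a functional equation. We show that the converse
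fails at every prime, even for rings of depth at most three and arbitrarily
large dimension. For $p=2$ we determine all values of the Cohen--Macaulay
defect that are compatible with the equation.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $G$ be a finite group and $p$ a prime. Write $H^*(G)$ for $H^*(G,\f)$, and
$P_G(t)$ for its Poincar\'e series. The Krull dimension of $H^*(G)$ is the
$p$-rank $r$ of~$G$~\cite{Quillen}. The \emph{Cohen--Macaulay defect} is
$\delta(G) = r - \depth H^*(G)$.

Benson and Carlson proved that a Cohen--Macaulay cohomology ring is always
Gorenstein, and that its Poincar\'e series satisfies
\begin{equation}
\label{eqn:FE}
P_G(1/t) = (-t)^r P_G(t)
\end{equation}
as a rational function \cite[Thm~1.1]{BC:Poincare}. So the dimensions of the
cohomology groups can be enough to show that $H^*(G)$ is not Cohen--Macaulay.

\bigskip
\noindent
This paper is about the converse: does \eqref{eqn:FE} force $H^*(G)$ to be
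Cohen--Macaulay? There are two reasons to hope so. One is Stanley's theorem
that a symmetry of this kind characterizes the Gorenstein rings among graded
Cohen--Macaulay domains~\cite{Stanley:Hilbert}.

The other is the theory of cohomology rings of defect one, due to
Benson--Carlson~\cite{BC:Functional}, Benson--Greenlees~\cite{BG} and
Greenlees--Lyubeznik~\cite{GL}. For these rings the error in \eqref{eqn:FE}
measures a local cohomology module, and so it cannot vanish. Hence the converse
holds whenever $\delta(G) \leq 1$. In particular it holds in $p$-rank at most
two, since the depth is positive when $p$ divides $\abs{G}$.

We know of no result on the converse for larger defect. We show that it fails
as soon as the defect reaches two.

\begin{theorem}
\label{thm:main}
For every prime $p$ there are finite metabelian $p$-groups $G$ which
satisfy~\eqref{eqn:FE}, although $H^*(G)$ is not Cohen--Macaulay. They can be
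chosen to have a unique maximal elementary abelian subgroup, and to have any one
of the following properties:
\begin{enumerate}
\item
\label{enum:even}
The defect is a prescribed even number $\delta \geq 2$. For $\delta = 2$ one
may take $\abs{G} = p^5$ if $p$ is odd, and $\abs{G} = 2^6$ if $p=2$.
\item
\label{enum:two}
For $p=2$, the defect is a prescribed integer $\delta \geq 2$.
\item
\label{enum:depth}
The dimension exceeds a prescribed bound, while the depth is two if $p$ is odd
and three if $p=2$.
\end{enumerate}
\end{theorem}

\noindent
So for $p=2$ the equation excludes defect one and no other value. At the two
smallest primes we also show that no other condition on the Poincar\'e series
can characterize the Cohen--Macaulay property.

\begin{theorem}
\label{thm:twins}
Let $p$ be $2$ or $3$, and let $m \geq 1$. There are finite groups $G$ and $H$
such that $\dim H^j(G) = \dim H^j(H)$ for all $j$, while $\delta(G) = 2m$ and
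$\delta(H) = 0$. For $p=2$ they may be taken to be $2$-groups of the same order.
\end{theorem}

\begin{remark}
The cohomology rings of all groups of order $64$ are tabulated in~\cite{CTVZ},
so our smallest example at the prime $2$ is implicit in those tables. The proofs
below use no machine computation.
\end{remark}

\noindent
Our groups are split extensions of an elementary abelian group $A$ by an abelian
group $B$ whose elements of order $p$ act trivially. This makes the depth equal
to Duflot's lower bound. It also makes the Poincar\'e series depend only on the
Hilbert series of the invariants of $B$ in $H^*(A)$. That series is symmetric
under a parity condition, which places no bound on the defect.

\subsection*{Structure of the paper}
Section~\ref{section:groups} introduces the groups and determines their depth
and Poincar\'e series. Section~\ref{section:invariants} establishes the symmetry
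of the rings of invariants. In Section~\ref{section:examples} we recall why
defect one is excluded, and then prove the two theorems.

\section{A family of metabelian groups}
\label{section:groups}
\noindent
Let $A$ be an elementary abelian $p$-group of rank $N$. Let $g_1,\ldots,g_n$ be
commuting automorphisms of $A$, of orders $p^{s_1},\ldots,p^{s_n}$, where
$n \geq 1$ and each $s_i \geq 1$. Set
\begin{equation}
\label{eqn:G}
B = \zz/p^{s_1+1} \times \cdots \times \zz/p^{s_n+1} \, , \qquad
G = A \rtimes B \, ,
\end{equation}
where the $i$th generator of $B$ acts as $g_i$. Then the subgroup $\Omega_1(B)$
generated by the elements of order $p$ acts trivially on $A$. Let $c$ be the
rank of the fixed subgroup $A^B$.

\subsection*{Dimension and depth}
We need two general facts. Duflot's theorem says that the depth of the
cohomology of a $p$-group is at least the rank of its centre~\cite{Duflot}.
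Carlson's theorem says that if the depth is at least $s$, then the cohomology is
detected on the centralizers of the elementary abelian subgroups of rank~$s$:
see \cite{Carlson} or \cite[Thm~12.5.2]{CTVZ}.

\begin{proposition}
\label{prop:depth}
The group $G$ of~\eqref{eqn:G} has a unique maximal elementary abelian subgroup.
The ring $H^*(G)$ has dimension $N+n$ and depth $c+n$. Hence $\delta(G) = N-c$.
\end{proposition}

\begin{proof}
Every element of order $p$ lies in $E = A \times \Omega_1(B)$, which is
elementary abelian of rank $N+n$. The central elements of $G$ in $E$ form the
subgroup $A^B \times \Omega_1(B)$. So the depth is at least $c+n$.

Let $x_1,\ldots,x_n$ be the standard basis of $H^1(B)$. Each $x_i^2$ is zero,
even for $p=2$, because each cyclic factor of $B$ has order at least $p^2$. So
the nonzero class $x = x_1 \cdots x_n$ is divisible by every nonzero element of
$H^1(B)$. It therefore restricts to zero on every proper subgroup of~$B$. Its
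inflation to $G$ is nonzero, as the extension splits.

An elementary abelian subgroup of rank $c+n+1$ contains a non-central element.
Its centralizer is thus a proper subgroup of $G$ containing $A$, and so it maps
to a proper subgroup of~$B$. Hence the inflation of $x$ restricts to zero on all
these centralizers. By Carlson's theorem the depth is at most $c+n$.
\end{proof}

\subsection*{The Poincar\'e series}
The next lemma lets us replace a finite cyclic group by an infinite one.

\begin{lemma}
\label{lemma:Gysin}
Let $z$ be a central element of infinite order in a group $\Gamma$, and set
$K = \Gamma/\langle z^p \rangle$. Then for every $j$ there is an exact sequence
\[
0 \longrightarrow H^{j-2}(K) \longrightarrow H^j(K) \longrightarrow H^j(\Gamma)
\longrightarrow 0 \, .
\]
\end{lemma}

\begin{proof}
Set $Z = \langle z^p \rangle$, $Z' = \langle z \rangle$ and $K' = \Gamma/Z'$.
The spectral sequence of the central extension $Z \to \Gamma \to K$ has two
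rows. It yields the Gysin sequence
\[
\cdots \to H^{j-2}(K) \to H^j(K) \to H^j(\Gamma)
\stackrel{\partial}{\longrightarrow} H^{j-1}(K, H^1(Z)) \to \cdots \, ,
\]
and we must show that $\partial = 0$. The identity of $\Gamma$ maps this
extension to the extension $Z' \to \Gamma \to K'$. By naturality, $\partial$
factors through
\[
H^{j-1}(K', H^1(Z')) \longrightarrow H^{j-1}(K, H^1(Z)) \, .
\]
This map is zero, because restriction $H^1(Z') \to H^1(Z)$ is zero.
\end{proof}

\begin{proposition}
\label{prop:series}
Let $G$ be as in~\eqref{eqn:G}, and let $h(t)$ be the Hilbert series of the ring
of invariants $H^*(A)^B$. Suppose that $n=1$, or that $B$ permutes a basis
of~$A$. Then
\[
P_G(t) = \frac{h(t)}{(1-t)^n} \, .
\]
In particular, $G$ satisfies~\eqref{eqn:FE} if and only if
\begin{equation}
\label{eqn:FEh}
h(1/t) = (-t)^N h(t) \, .
\end{equation}
\end{proposition}

\begin{proof}
First let $n=1$. Form $\Gamma = A \rtimes \langle \gamma \rangle$, where $\gamma$
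has infinite order and acts as~$g_1$. Lemma~\ref{lemma:Gysin} applies with
$z = \gamma^{p^{s_1}}$ and $K = G$, so $P_\Gamma(t) = (1-t^2)P_G(t)$. By the Wang
sequence, $H^j(\Gamma)$ is an extension of the invariants of $\gamma$ on $H^j(A)$
by its coinvariants on $H^{j-1}(A)$. On a finite-dimensional space, the
invariants and coinvariants of one automorphism have equal dimension. So
$P_\Gamma(t) = (1+t)h(t)$, and the formula follows.

Now suppose that $B$ permutes a basis of $A$. Then $G$ is a permutational wreath
product, and Nakaoka's theorem \cite[\S5.3]{Evens} gives an additive isomorphism
$H^*(G) \cong H^*(B, H^*(A))$ which respects total degree. The ring $H^*(\zz/p)$
has one basis element in each degree, and $B$ permutes the resulting monomial
basis of $H^*(A)$ up to sign. As $B$ is a $p$-group, the stabilizer of the line
through a monomial acts trivially on that line. So $H^*(A)$ is a permutation
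module, and $h(t)$ counts the orbits of monomials.

By Shapiro's lemma, an orbit in degree $j$ with stabilizer $B_0$ contributes
$t^j P_{B_0}(t)$ to $P_G(t)$. Since $\Omega_1(B) \leq B_0 \leq B$, the group
$B_0$ is abelian of rank~$n$. Hence $P_{B_0}(t) = (1-t)^{-n}$, and the formula
follows again.

The last statement holds because $r = N+n$.
\end{proof}

\section{Rings of invariants}
\label{section:invariants}
\noindent
We now decide when \eqref{eqn:FEh} holds, for two kinds of action. Note that
$H^*(A)$ itself has Hilbert series $(1-t)^{-N}$, which satisfies this equation.

\subsection*{Permutation actions}
Here the argument is the classical one for Molien series:
see~\cite{Stanley:Invariants}.

\begin{lemma}
\label{lemma:perm}
Suppose that $B$ permutes a basis of $A$. Then \eqref{eqn:FEh} holds if and only
if every element of $B$ acts as an even permutation.
\end{lemma}

\begin{proof}
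Let $b \in B$ have cycles of lengths $\ell_1,\ldots,\ell_k$ on the basis. The
monomials that it fixes up to sign are counted by
$f_b(t) = \prod_i (1-t^{\ell_i})^{-1}$. So by the orbit counting lemma,
$h(t) = \abs{B}^{-1} \sum_{b} f_b(t)$. Now
\[
f_b(1/t) = (-1)^k t^N f_b(t) = \sgn(b) \, (-t)^N f_b(t) \, .
\]
This gives \eqref{eqn:FEh} if all signs are positive. Otherwise
$(-t)^{-N}h(1/t)$ has constant term $0$, whereas $h(t)$ has constant term~$1$.
\end{proof}

\subsection*{Automorphisms of order $p$}
A nontrivial permutation action has $N - c \geq p-1$. To reach defect two at
every prime we need other modules. Let $C = \langle g \rangle$ have order $p$,
and write $J_i$ for the indecomposable $\f C$-module of dimension~$i$, where
$1 \leq i \leq p$. Set $J_0 = 0$. Every finite-dimensional $\f C$-module is
self-dual and has trivial determinant.

Let $\mathfrak a$ be the Green ring of $C$ modulo the free modules. It has
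$\zz$-basis $[J_1],\ldots,[J_{p-1}]$. Set $\omega = [J_{p-1}]$. If
$0 \to L \to F \to M \to 0$ is exact with $F$ free, then $[L] = \omega [M]$.
Hence $\omega[J_i] = [J_{p-i}]$ and $\omega^2 = 1$. For $p=2$ we have
$\omega = 1$.

The following description of the symmetric powers, and the resulting reciprocity
for polynomial invariants, go back to Almkvist and Fossum~\cite{AF}. We include a
proof using Koszul complexes, in the manner of Symonds~\cite{Symonds}.

\begin{lemma}
\label{lemma:AF}
For $1 \leq m \leq p$, set $\sigma_m(u) = \sum_{j \geq 0} [S^j J_m] \, u^j$. Then
\[
\sigma_m(u) = \frac{1}{1-u^p} \sum_{b=0}^{p-m} \omega^b \, [\Lambda^b J_{p-m}] \, u^b \, ,
\]
and $\sigma_m(1/u) = - u^m \omega^{m-1} \sigma_m(u)$.
\end{lemma}

\begin{proof}
Write $J_m = J_p/U$, where $U \cong J_{p-m}$. In degree $j$, the Koszul complex
of $U$ over $S^*J_p$ is an exact sequence
\[
\cdots \to \Lambda^2 U \otimes S^{j-2}J_p \to U \otimes S^{j-1}J_p \to S^j J_p
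\to S^j J_m \to 0 \, .
\]
The module $S^iJ_p$ is a permutation module. It has one fixed monomial if $p$
divides $i$, and its other monomials lie in free orbits.

Let $j \equiv b \pmod p$ with $0 \leq b < p$. As $\dim U < p$, the term
$\Lambda^l U \otimes S^{j-l}J_p$ is free unless $l=b$. For $l=b$ it is the direct
sum of $\Lambda^b U$ and a free module. Free modules are injective, so the terms
with $l > b$ split off. Dimension shifting through the terms with $l<b$ gives
$[S^jJ_m] = \omega^b [\Lambda^b U]$. This proves the first formula.

For the second, use $\Lambda^b U \cong \Lambda^{p-m-b}U$ to obtain
$\sigma_m(1/u) = -u^m \omega^{p-m}\sigma_m(u)$. Finally
$\omega^{p-m} = \omega^{m-1}$, since either $p$ is odd or $\omega = 1$.
\end{proof}

\begin{proposition}
\label{prop:orderp}
Suppose that $n=1$ and that $g = g_1$ has order $p$. Then \eqref{eqn:FEh} holds
if and only if $N-c$ is even.
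\end{proposition}

\begin{proof}
Set $e = N-c$ and $\rho(t) = \sum_j [H^j(A)] \, t^j$. We claim that
\begin{equation}
\label{eqn:rho}
\rho(1/t) = (-1)^c \, t^N \omega^e \rho(t) \, .
\end{equation}
The module $A^* = H^1(A)$ is a sum of $c$ Jordan blocks $J_{m_1},\ldots,J_{m_c}$,
and $\sum_i (m_i - 1) = e$. Let $\sigma = \prod_i \sigma_{m_i}$ be the series of
its symmetric algebra. By Lemma~\ref{lemma:AF},
\[
\sigma(1/u) = (-1)^c \, u^N \omega^e \sigma(u) \, .
\]
For $p=2$ we have $\rho(t) = \sigma(t)$. For odd $p$ the isomorphism
$H^*(A) \cong \Lambda^*(A^*) \otimes S^*(\beta A^*)$ is equivariant, where
$\beta$ is the Bockstein. So $\rho(t) = \lambda(t)\sigma(t^2)$, where
$\lambda(t) = \sum_j [\Lambda^j A^*] \, t^j$ satisfies
$\lambda(1/t) = t^{-N}\lambda(t)$. In both cases \eqref{eqn:rho} follows.

Define an additive map $\phi \colon \mathfrak a \to \mathbb{Q}$ by
$\phi[J_i] = 1 - i/p$. Each Jordan block, free or not, has a one-dimensional
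fixed space. So $\dim M^g = \frac1p \dim M + \phi[M]$ for every $M$, and
\[
h(t) = \frac{1}{p(1-t)^N} + \phi(\rho(t)) \, .
\]
The first summand satisfies \eqref{eqn:FEh}. If $e$ is even then so does the
second, by~\eqref{eqn:rho}. If $e$ is odd then
\[
h(1/t) - (-t)^N h(t) = -(-t)^N \phi\bigl((1+\omega)\rho(t)\bigr) \, .
\]
As $\phi((1+\omega)[J_i]) = 1$ for $1 \leq i < p$, the series
$\phi((1+\omega)\rho(t))$ counts the non-free Jordan blocks of $H^*(A)$. Its
constant term is $1$, so \eqref{eqn:FEh} fails.
\end{proof}

\section{The examples}
\label{section:examples}

\subsection*{Defect one}
We first recall the known positive result \cite{BC:Functional,BG,GL}. It shows
that defect two is the least possible in Theorem~\ref{thm:main}.

\begin{lemma}
\label{lemma:one}
A finite group $G$ with $\delta(G) = 1$ does not satisfy~\eqref{eqn:FE}.
\end{lemma}

\begin{proof}
Let $L^i$ be the $i$th local cohomology module of $H^*(G)$ at its maximal graded
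ideal, and set $l_i(t) = \sum_j \dim (L^i)_j \, t^{-j}$. Only $L^{r-1}$ and $L^r$
are nonzero. So Greenlees's spectral sequence
$(L^i)_j \Rightarrow H_{-i-j}(G,\f)$ \cite{Greenlees} has no differentials, and
\[
t^r P_G(t) = l_r(t) + t\,l_{r-1}(t) \, .
\]
The Grothendieck--Serre formula gives
$P_G(1/t) = (-1)^r (l_r(t) - l_{r-1}(t))$. Hence
\[
P_G(1/t) - (-t)^r P_G(t) = (-1)^{r-1}(1+t)\,l_{r-1}(t) \neq 0 \, . \qedhere
\]
\end{proof}

\subsection*{Larger defect}
By the K\"unneth theorem, dimension and depth are additive on direct products of
groups, and the Poincar\'e series is multiplicative. So the groups
satisfying~\eqref{eqn:FE} are closed under direct products.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use groups of the form~\eqref{eqn:G} and their direct products. These are
metabelian, and by Proposition~\ref{prop:depth} each has a unique maximal
elementary abelian subgroup. That proposition also gives their dimension and
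depth. By Proposition~\ref{prop:series} it remains to check~\eqref{eqn:FEh}.

\eqref{enum:even}
Take $n=1$, with $A = J_3$ for odd $p$ and $A = J_2 \oplus J_2$ for $p=2$. Then
$N - c = 2$, so Proposition~\ref{prop:orderp} applies. The group $G$ has
defect two, and its order is $p^5$ or $2^6$ respectively. Its direct powers
realize all positive even defects.

\eqref{enum:two}
Let $g_1 = (1\,2)(3\,4)$ and $g_2 = (1\,3)(2\,4)$ permute a basis of
$A = \f[2]^4$. These are even permutations, so Lemma~\ref{lemma:perm} applies.
Here $N = 4$ and $c=1$, so the defect is three. Products of this group with
those in~\eqref{enum:even} realize the remaining odd values.

\eqref{enum:depth}
Take $n=1$ and $s \geq 1$. For odd $p$, let $g_1$ permute a basis of $A$ in a
single cycle of length $p^s$. Then the dimension is $p^s+1$ and the depth is two.
For $p=2$, let $g_1$ have exactly two cycles, both of length $2^s$. Then the
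dimension is $2^{s+1}+1$ and the depth is three. In both cases $g_1$ is an even
permutation, so Lemma~\ref{lemma:perm} applies.
\end{proof}

\noindent
Three of the smallest examples come from permutation actions, and their series
can be read off from the proof of Lemma~\ref{lemma:perm}:
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c|c}
\text{group} & \text{dimension} & \text{depth} & \text{Poincar\'e series} \\
\hline
G_1 = \f[2]^4 \rtimes \zz/4 & 5 & 3 & \dfrac{1+t^2}{(1-t)^3(1-t^2)^2} \\
G_2 = \f[2]^4 \rtimes (\zz/4)^2 & 6 & 3 & \dfrac{1-t+t^2}{(1-t)^4(1-t^2)^2} \\
G_3 = \f[3]^3 \rtimes \zz/9 & 4 & 2 & \dfrac{1-t+t^2}{(1-t)^3(1-t^3)} \\[1ex]
\hline
\end{array}
\]

\subsection*{Groups with the same Poincar\'e series}
Let $W$ be the central extension of $(\zz/2)^2$ by $(\zz/2)^3$ whose extension
classes are $x^2$, $xy$ and $y^2$. This group of order $32$ is the universal
W-group on two generators, studied in~\cite{AKM}. We recall its series.

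\begin{lemma}
\label{lemma:W}
The ring $H^*(W)$ is Cohen--Macaulay, and
\[
P_W(t) = \frac{1+2t+2t^2+t^3}{(1-t^2)^3} \, .
\]
\end{lemma}

\begin{proof}
The forms $x^2$ and $y^2$ have no common nontrivial zero, so all involutions
of $W$ are central. By Duflot's theorem $H^*(W)$ is Cohen--Macaulay.

The spectral sequence of the extension has $E_2 = \f[2][x,y,u_1,u_2,u_3]$. Its
$E_3$ page is the tensor product of $\f[2][u_1^2,u_2^2,u_3^2]$ with the Koszul
homology of $x^2,y^2,xy$. As $x^2,y^2$ is a regular sequence, this homology
consists of the cokernel and kernel of multiplication by $xy$ on
$\f[2][x,y]/(x^2,y^2)$. The cokernel lies in row zero, in total degrees $0,1,1$.
The kernel lies in row one, in total degrees $2,2,3$. These classes support no
further differentials. Nor do the $u_i^2$, since $E_3^{3,0} = 0$. So
$E_3 = E_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twins}]
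By taking direct powers we may assume that $m=1$.

For $p=2$, set $G = G_1 \times Q_8$ and
$H = W \times \zz/4 \times (\zz/2)^2$. Both have order $2^9$. The ring $H^*(Q_8)$
is Cohen--Macaulay with series $(1+2t+2t^2+t^3)/(1-t^4)$. So $\delta(G) = 2$.
By Lemma~\ref{lemma:W} we have $\delta(H) = 0$ and
\[
P_G(t) = \frac{1+2t+2t^2+t^3}{(1-t)^3(1-t^2)^3} = P_H(t) \, .
\]

For $p=3$, let $M$ be the extraspecial group of order $27$ and exponent~$3$. Its
cohomology ring was determined by Leary~\cite{Leary}, and has series
\[
P_M(t) = \frac{(1+t^2)^2}{(1-t)^2(1+t^2+t^4)} \, .
\]
This satisfies \eqref{eqn:FE} with $r=2$. As $\delta(M) \leq 1$ by Duflot's
theorem, Lemma~\ref{lemma:one} gives $\delta(M) = 0$. The symmetric group $S_3$
has Cohen--Macaulay mod-$3$ cohomology with series $(1+t^3)/(1-t^4)$. Set
$G = G_3$ and $H = M \times S_3 \times S_3$. Then $\delta(G) = 2$ and
$\delta(H) = 0$, and
\[
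P_H(t) = \frac{1-t+t^2}{(1-t)^4(1+t+t^2)} = P_G(t) \, . \qedhere
\]
\end{proof}

\begin{remark}
Two refinements remain open. We do not know whether a group
satisfying~\eqref{eqn:FE} can have odd defect when $p$ is odd. Nor do we know
whether Theorem~\ref{thm:twins} holds for $p \geq 5$.
\end{remark}

\end{document}
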